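\documentclass{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\dashint{\mathop{\mathrlap{\,\text{\bf--}}\!\int}\nolimits}
\newcommand\bB{\mathbb{B}}
\newcommand\bR{\mathbb{R}}
\newcommand\cF{\mathcal{F}}
\newcommand\cL{\mathcal{L}}
\newcommand\cW{\mathcal{W}}

\begin{document}

\title[Unconditional weak uniqueness]{The threshold for unconditional weak uniqueness for SDEs with Morrey drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider It\^o's equations in $\bR^d$ with uniformly nondegenerate $a$ of small mean oscillation and with $b$ small in the scale-invariant Morrey class of exponent $p_b>1$. If $p_b>d-1$, all solutions have the same law. If $p_b<d-1$, this fails even for unit diffusion and arbitrarily small $b$. For every $p_b>1$, weak uniqueness holds among solutions along which $|b|^\beta$ is locally integrable in time, for a fixed $\beta>1$.
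\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq2$ and $\delta\in(0,1]$. We are given Borel functions $a$ and $b$ on $\bR^d$. The values of $a$ are symmetric $d\times d$ matrices with spectrum in $[\delta,\delta^{-1}]$, and those of $b$ are in $\bR^d$. Let $B_r(x)$ be the open ball of radius $r$ centered at $x$, $B_r=B_r(0)$, and let $\bB_r$ be the family of all balls of radius $r$. The sign $\dashint$ stands for the average. For $p_b\in(1,\infty)$ put
$$
a^\#_\rho=\sup_{r\leq\rho}\sup_{B\in\bB_r}\dashint_B\dashint_B|a(y)-a(z)|\,dydz,
\qquad
\hat b_\rho=\sup_{r\leq\rho}\sup_{B\in\bB_r}r\Big(\dashint_B|b|^{p_b}dx\Big)^{1/p_b},
$$
and fix $\rho_a,\rho_b\in(0,1]$. We study the equation
\begin{equation}\label{sde}
x_t=x+\int_0^t\sqrt{a(x_s)}\,dw_s+\int_0^tb(x_s)\,ds .
\end{equation}
A solution is a continuous adapted process, on some filtered probability space with a Wiener process $w_t$, such that almost surely $\int_0^t|b(x_s)|\,ds<\infty$ and \eqref{sde} holds for all $t$.

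For continuous $a$ and bounded $b$, weak uniqueness is due to Stroock and Varadhan \cite{SV}. Krylov \cite{Kr24} proved that, for any $p_b>1$ and small $a^\#_{\rho_a}$ and $\hat b_{\rho_b}$, it holds among \emph{admissible} solutions, that is, those whose occupation measures satisfy an estimate in a Morrey norm. The uniqueness theorems for critical drifts in \cite{Ki23,Ki24,LZ} are conditional in a similar way.

The condition is known to be superfluous when the Aleksandrov estimates apply directly to $|b|$. This is so for $b\in L_d$, by \cite{Kr21,Kr24}, and for time-dependent drifts in suitable mixed-norm spaces $L_{p,q}$ with $d/p+1/q\leq1$, by \cite{Kr23,Kr26}. For drifts independent of time, all these results need $b\in L_{d,\rm loc}$. The known examples of nonuniqueness, such as that of G.~Zhao quoted in \cite{Kr24} and those of L\"u and R\"ockner \cite{LR}, have supercritical drifts.

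It is natural to ask whether admissibility can always be dropped from the theorem of \cite{Kr24}. We show that \emph{it can be dropped if $p_b>d-1$ and cannot be dropped if $p_b<d-1$.} In the plane this gives unconditional uniqueness in the whole range $p_b>1$. The single value $p_b=d-1$, $d\geq3$, is not decided here.

The positive result rests on an Aleksandrov type estimate in Morrey spaces (Theorem \ref{thm:alex}). To prove it we smooth the flux of the process at all scales. At each scale either the $L_1$-norm of the flux grows or the flux has an almost constant direction. This dichotomy is borrowed from Ayoush, Stolyarov, and Wojciechowski \cite{ASW} and Stolyarov \cite{St}. The same restriction on the dimension of the singular set appears in the trace inequality for solenoidal charges \cite{RSS}. In our setting, concentration of a flux of constant direction is ruled out by the positivity of the occupation density.

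The counterexample is an iteration on thin tubes followed by the superposition principle, in the spirit of \cite{MS,BCD,LR}. Since our drift is small, diffusion is never negligible. Instead we use that a small transversal perturbation changes the length of a vector only quadratically, a device familiar from Preiss's work \cite{Pr}.

We write $Du$ and $D^2u$ for the gradient and the Hessian, and
$$
\cL_0u=(1/2)a^{ij}D_{ij}u,\qquad \cL u=\cL_0u+b\cdot Du .
$$
Unless stated otherwise, constants $N$ depend only on $d$, $\delta$, and the exponents involved. Constants $C$ may depend on other data as well.

\section{Morrey spaces and main results}

For $q\geq1$ and $\beta>0$ the norm of the Morrey space $E_{q,\beta}$ is
$$
\|f\|_{q,\beta}=\sup_{r\leq1}\sup_{B\in\bB_r}r^\beta\Big(\dashint_B|f|^q\,dx\Big)^{1/q}.
$$
In \cite{Kr24} a solution is called $E_{q,\beta}$-admissible if, for all $t$ and $R$, the expected integral of $f(x_s)$ up to the minimum of $t$ and the exit time from $B_R(x)$ is at most $C\|f\|_{q,\beta}$. The uniqueness theorem there assumes $1<\beta<2$, $q>1$, and $q\beta\leq p_b$. Our first result replaces admissibility with a condition on individual paths.

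\begin{theorem}[conditional weak uniqueness]\label{thm:cond}
Let $1<\beta<2\wedge p_b$. There are $\check a,\check b>0$, depending only on $d,\delta,p_b,\beta$, such that the following holds if $a^\#_{\rho_a}\leq\check a$ and $\hat b_{\rho_b}\leq\check b$. For every $x$, equation \eqref{sde} has a solution such that
\begin{equation}\label{path}
\int_0^t|b(x_s)|^\beta\,ds<\infty\quad\text{for all $t$ (a.s.)}.
\end{equation}
All such solutions have the same law, and for Borel $f\geq0$
\begin{equation}\label{adm}
E\int_0^Tf(x_t)\,dt\leq N(d,\delta,p_b,\beta,\rho_a\wedge\rho_b,T)\,\|f\|_{p_b/\beta,\beta}.
\end{equation}
\end{theorem}

\begin{remark}
If $q\beta\leq p_b$, then $|b|^\beta\in E_{q,\beta}$, so every $E_{q,\beta}$-admissible solution satisfies \eqref{path}. Thus Theorem \ref{thm:cond} contains the main theorem of \cite{Kr24}, up to the values of $\check a$ and $\check b$. The existence of admissible solutions was announced in \cite{Kr24}; we include a proof because we need it.
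\end{remark}

Our two main results say when one may take $\beta=1$ in \eqref{path}, that is, impose no condition at all.

\begin{theorem}[unconditional weak uniqueness]\label{thm:main}
Let $p_b>d-1$. There are $\check a,\check b>0$, depending only on $d,\delta,p_b$, such that, if $a^\#_{\rho_a}\leq\check a$ and $\hat b_{\rho_b}\leq\check b$, then for every $x$ equation \eqref{sde} has a solution, and any two solutions have the same law.
\end{theorem}

\begin{theorem}[nonuniqueness]\label{thm:non}
Let $d\geq3$, $1<p_b<d-1$, $\varepsilon>0$, and $a=(\delta^{ij})$. There is a Borel $b$ vanishing outside $B_1$ such that
$$
\hat b_\rho\leq\varepsilon\quad\text{for all }\rho>0,\qquad\lim_{\rho\downarrow0}\hat b_\rho=0,
$$
and

(i) for almost every $x\in B_1$ equation \eqref{sde} has a solution that almost surely never leaves $\bar B_1$;

(ii) for every $x\in\bR^d$ equation \eqref{sde} has two solutions with different laws.
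\end{theorem}

\begin{remark}
Theorem \ref{thm:main} applies to $b=b_1+b_2$, where $b_1\in L_d+L_\infty$ is arbitrary and $b_2$ is small in the weak space $L_{d,\infty}$. Indeed, for $p_b\in(d-1,d)$ and small $\rho_b$ such a drift has small $\hat b_{\rho_b}$.
\end{remark}

\begin{remark}
If $d\geq4$, we may take $p_b>2$ in Theorem \ref{thm:non}. By the Fefferman--Phong inequality, $b$ is then form-bounded with an arbitrarily small bound. Hence the uniqueness statements for form-bounded drifts in \cite{Ki24,LZ} cannot be extended to all solutions in these dimensions.
\end{remark}

\section{Solvability of elliptic equations and conditional weak uniqueness}

In Sections 3--5 we assume $p_b\leq d$, which is harmless by H\"older's inequality. After a self-similar change of variables we also assume $\rho_a=\rho_b=1$. We write $\hat b=\hat b_1$ and suppose that $\hat b\leq1$.

Let $\cW$ be the set of $u$ with $\sup_x\|u\|_{W^2_{2d}(B_1(x))}<\infty$. Such $u$ are bounded and have bounded, $1/2$-H\"older continuous gradients. Put
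$$
Hu=|u|+|Du|+|D^2u|.
$$
We use two known facts.

\smallskip
(A) (Krylov; see \cite[Section 1.1]{Kr26}.) For any solution of \eqref{sde}, any stopping time $\tau$, and Borel $f\geq0$,
$$
E\int_0^\tau f(x_t)\,dt\leq N\Big((E\tau)^{1/2}+E\int_0^\tau|b(x_t)|\,dt\Big)\|f\|_{L_d}.
$$
By stopping and mollifying, it follows that It\^o's formula holds for every $u\in\cW$ and \emph{every} solution.

\smallskip
(B) (Dong and Kim \cite{DK}.) For $q\in(1,\infty)$ and $K\geq1$ there are $\check a,\lambda_0,N>0$, depending only on $d,\delta,q,K$, with the following property. If $a^\#_1\leq\check a$, $\lambda\geq\lambda_0$, and $\omega$ is an $A_q$-weight with constant at most $K$, then for $u\in W^2_q(\omega\,dx)$
$$
\lambda\|u\|+\sqrt\lambda\|Du\|+\|D^2u\|\leq N\|\lambda u-\cL_0u\|,
$$
the norms being those of $L_q(\omega\,dx)$. Also, $\lambda-\cL_0$ maps $W^2_q$ onto $L_q$.

\smallskip
Let $\pi_r(x)=N(d)\,r(r^2+|x|^2)^{-(d+1)/2}$ be the Poisson kernel and $\Pi_rh=\pi_r*h$, so that $\Pi_r\Pi_t=\Pi_{r+t}$. For $h\geq0$ we constantly use the elementary inequalities
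\begin{equation}\label{harn}
\Pi_rh(x)\leq N\Pi_th(y)\quad\text{if}\quad r/4\leq t\leq4r,\ |x-y|\leq4r,
\end{equation}
$$
\dashint_{B_r(x)}h\,dy\leq N\Pi_rh(x),\qquad \Pi_rh\leq N\sup_{B\in\bB_r}\dashint_Bh\,dy .
$$

\begin{lemma}\label{lem:pde}
Let $q\in(1,2d]$. There are $\check a,\Lambda>0$, depending only on $d,\delta,q$, such that the following holds if $a^\#_1\leq\check a$.

(i) If $|c|\leq1$, $u\in\cW$, and $f=\Lambda u-\cL_0u-c\cdot Du$, then for $\beta\in[1/2,2]$
$$
\Pi_1(Hu)^q\leq N\Pi_1|f|^q,\qquad\|Hu\|_{q,\beta}\leq N\|f\|_{q,\beta},
$$
and the same is true with $2d$ in place of $q$.

(ii) For $\lambda>0$ and bounded Borel $c$ and $f$, there is $u\in\cW$ such that $\lambda u-\cL_0u-c\cdot Du=f$ and $\lambda|u|\leq\sup|f|$.
\end{lemma}

Proof. (i) The function $\zeta=\pi_1^{1/q}$ satisfies $|D\zeta|+|D^2\zeta|\leq N\zeta$. Apply (B) to $\zeta u$, with $\omega=1$ or $\omega=(r+|x|)^{1/4-d}$, $r\leq1$. These are $A_1$-weights with constants independent of $r$. For large $\Lambda$ the lower-order terms are absorbed, and
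$$
\int(Hu)^q\pi_1\omega\,dx\leq N\int|f|^q\pi_1\omega\,dx .
$$
For $\omega=1$ this is the first estimate at the origin. For the second weight, the left side dominates $N^{-1}r^{1/4}\dashint_{B_r}(Hu)^q$. Summation over dyadic annuli shows that the right side is at most $Nr^{1/4-\beta q}\|f\|^q_{q,\beta}$. It remains to move the origin.

(ii) First let $\lambda$ be large in terms of $\sup|c|$. By (B) we can solve the equation in $W^2_{2d}$ with $fI_{B_n}$ in place of $f$. By the argument in (i), the solutions are bounded in $\cW$ and converge locally to a solution $u=:R_\lambda f$. Equation \eqref{sde} with the bounded drift $c$ is solvable \cite{Kr77}, so It\^o's formula gives $\lambda|u|\leq\sup|f|$. For any other $\lambda>0$, take a large $\lambda'$ and solve $u=R_{\lambda'}(f+(\lambda'-\lambda)u)$ by contraction in the sup norm. \qed

\medskip
{\bf Proof of Theorem \ref{thm:cond}}. Put $q=p_b/\beta$. For $u\in\cW$ and $r\leq1$, Poincar\'e's inequality on dyadic balls yields
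\begin{equation}\label{emb}
\begin{gathered}
\|u\|_{C^{2-\beta}}+r^{\beta-1}\dashint_{B_r(x)}|Du|\,dy\leq N\|Hu\|_{q,\beta},\\
|Du(x)|\leq\dashint_{B_r(x)}|Du|\,dy+Nr^{1/2}\|D^2u\|_{q,1/2}.
\end{gathered}
\end{equation}
Adams's theorem \cite{Ad} (see also \cite[Section 3]{Kr24}) gives
$$
\|Du\|_{p_b/(\beta-1),\beta-1}\leq N\|Hu\|_{q,\beta}.
$$
By H\"older's inequality, $\||b|\,|Du|\|_{q,\beta}\leq N\hat b\|Hu\|_{q,\beta}$. Let $b_n=bI_{|b|\leq n}$ and $\cL_n=\cL_0+b_n\cdot D$, $n\geq1$. If $\check b$ is small, Lemma \ref{lem:pde} now implies that
\begin{equation}\label{apr}
\|Hu\|_{q,\beta}\leq N\|\Lambda u-\cL_nu\|_{q,\beta},\qquad u\in\cW .
\end{equation}

\emph{Uniqueness.} Fix $\lambda>0$ and a bounded continuous $f$. Let $u_n\in\cW$ solve $\lambda u_n-\cL_nu_n=f$, with $\lambda|u_n|\leq\sup|f|$. By \eqref{apr}, $\|Hu_n\|_{q,\beta}\leq C$, where $C$ is independent of $n$. By \eqref{emb}, a subsequence of $u_n$ converges locally uniformly to a bounded continuous $u$. We fix this subsequence independently of any solution of \eqref{sde}.

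Let $M_n=\sup|Du_n|$. We have $\|b_n\|_{q,1/2}\leq\sup_r r^{1/2}(n\wedge r^{-1})\leq n^{1/2}$. Hence Lemma \ref{lem:pde} gives $\|D^2u_n\|_{q,1/2}\leq C+Nn^{1/2}M_n$, and by \eqref{emb}
$$
M_n\leq Cr^{1-\beta}+N(rn)^{1/2}M_n .
$$
Taking for $r$ a small multiple of $1/n$, we get $M_n\leq Cn^{\beta-1}$. Therefore
\begin{equation}\label{err}
|(\cL-\cL_n)u_n|\leq C|b|^\beta I_{|b|>n}.
\end{equation}

Let $x_t$ be a solution satisfying \eqref{path}, and let $\tau_l$ be the first time at which $t+|x_t|+\int_0^t|b(x_s)|^\beta ds\geq l$. By It\^o's formula, on $\{\tau_l>t\}$
$$
e^{-\lambda t}u_n(x_t)=E\Big(e^{-\lambda\tau_l}u_n(x_{\tau_l})+\int_t^{\tau_l}e^{-\lambda s}[f-(\cL-\cL_n)u_n](x_s)\,ds\Bigm|\cF_t\Big).
$$
Let $n\to\infty$, using \eqref{err} and dominated convergence, and then let $l\to\infty$. We obtain
$$
u(x_t)=E\Big(\int_0^\infty e^{-\lambda s}f(x_{t+s})\,ds\Bigm|\cF_t\Big).
$$
As in \cite{SV}, the uniqueness of Laplace transforms and induction on the number of time points show that the finite-dimensional distributions of $x_t$ are determined by $a,b,x$.

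\emph{Existence.} Let $x^n_t$ solve \eqref{sde} with $b_n$ in place of $b$. It\^o's formula, \eqref{emb}, and \eqref{apr} give
\begin{equation}\label{occ}
E\int_0^\infty e^{-\Lambda t}f(x^n_t)\,dt\leq N\|f\|_{q,\beta}
\end{equation}
for bounded $f\geq0$, and then for all Borel $f\geq0$. The choice $f=|b|^\beta$ shows that the laws of $x^n_\cdot$ are tight. It also shows that
$$
E\int_0^T(|b|I_{|b|>l})(x^n_t)\,dt\leq Cl^{1-\beta}.
$$
By Skorokhod's theorem we may assume that a subsequence of $x^n_\cdot$ converges almost surely to a process $x_\cdot$.

Since $\|f\|_{q,\beta}\leq N\|f\|_{L_d}$, the discounted occupation densities of $x^n_\cdot$, and hence that of $x_\cdot$, are uniformly bounded in $L_{d/(d-1)}$. Approximation by continuous functions then gives $E\int_0^T|h(x^n_t)-h(x_t)|\,dt\to0$ for every bounded Borel $h$. Consequently \eqref{occ} holds for $x_\cdot$, and we can pass to the limit in the martingale problem. Thus $x_\cdot$ is a solution satisfying \eqref{adm} and \eqref{path}. \qed

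\section{An Aleksandrov type estimate in Morrey spaces}

In this section $c$ is a bounded Borel vector field, $g\in L_{d/(d-1)}$ is nonnegative and has compact support, $F\in L_1$ is a vector field, and $\nu$ is a finite signed measure with total variation $\|\nu\|$. They are related by
\begin{equation}\label{adj}
\int\big[g(\cL_0u+c\cdot Du)+F\cdot Du\big]\,dx=\int u\,d\nu\qquad\text{for all }u\in\cW .
\end{equation}
In the application $g$ is the occupation density of a solution and $F$ is the flux created by the large values of $b$. The point is that only the $L_1$-norm of $F$ enters the estimate.

\begin{theorem}\label{thm:alex}
Let $q\in(d-1,d]$. There are $\check a,\eta\in(0,1)$ and $N$, depending only on $d,\delta,q$, such that, if $a^\#_1\leq\check a$, $R\in(0,1]$, and $|c|\leq\eta/R$, then for all Borel $f\geq0$
$$
\int fg\,dx\leq N\|f\|_{q,1}\big(\|F\|_{L_1}+R\|\nu\|\big)+N\int g\,(\Pi_Rf^q)^{1/q}\,dx .
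$$
\end{theorem}

By scaling it suffices to consider $R=1$. For integers $j\geq k\geq0$ put
$$
r_k=2^{-k},\quad F_k=\Pi_{r_k}F,\quad\mu_k=|F_k|,\quad n_k=r_k^{-1}\Pi_{r_k}g,\quad m_k=\mu_k+n_k,
$$
$$
z_{k,j}=\Pi_{r_k-r_j}\mu_j-\mu_k,\qquad z_k=r_k\Pi_{r_k}|\nu|+\sum_{j>k}2^{(k-j)/2}z_{k,j},
$$
where $\Pi_0$ is the identity. Since $F_k=\Pi_{r_k-r_j}F_j$, we have $z_{k,j}\geq0$. This function measures how far $F_j$ is from having a constant direction at scale $r_k$. Its integral equals $\|F_j\|_{L_1}-\|F_k\|_{L_1}$, and $\|F_k\|_{L_1}\leq\|F\|_{L_1}$. With $M=\|F\|_{L_1}+\|\nu\|$, telescoping gives
\begin{equation}\label{tel}
\sum_{k\geq0}\int z_{k,k+l}\,dx\leq lM,\qquad\sum_{k\geq0}\int z_k\,dx\leq NM .
\end{equation}
Another telescoping sum shows that for bounded continuous vector fields $\xi$
\begin{equation}\label{LP}
\int\xi\cdot F\,dx=\int\Pi_{1/2}\xi\cdot F_1\,dx+\sum_{j\geq2}\int(\Pi_{r_j}-\Pi_{3r_j})\xi\cdot F_j\,dx .
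\end{equation}

In the next lemma constants $N$ do not depend on $J$, whereas $N_J$ may.

\begin{lemma}\label{lem:step}
Let $\gamma\in(0,1)$, let $J\geq1$ be an integer, and let $\rho=2^{-J}$. There is $\eta=\eta(d,\delta,\gamma,J)>0$ such that, if $|c|\leq\eta$ and $a^\#_1\leq\eta^{2d}$, then for all $k\geq0$ and $x$
\begin{align}
\sup_{B_{r_k}(x)}n_{k+J}&\leq N\rho^{\gamma-d}n_k+N_J(\mu_k+z_k),\label{s1}\\
\dashint_{B_{r_k}(x)}\mu_{k+J}m_{k+J}\,dy&\leq N\rho^{\gamma-d}\mu_km_k+N_Jz_k(m_k+z_k),\label{s2}
\end{align}
where the right-hand sides are evaluated at $x$.
\end{lemma}

Proof. By translation and scaling we may assume that $k=0$ and $x=0$. Write $\mu,n,m,z$ for the values of $\mu_0,n_0,m_0,z_0$ at the origin. Choose a unit vector $e$ with $e\cdot F_0(0)=\mu$. By \eqref{harn}, for $j\geq1$
\begin{equation}\label{flat}
\int\pi_1\mu_j\,dx\leq N(\mu+z_{0,j}(0)),\qquad\int\pi_1(\mu_j-e\cdot F_j)\,dx\leq Nz_{0,j}(0).
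\end{equation}

\emph{Step 1: freezing the coefficients.} Let $\xi$ be supported in $B_8$, with $\|\xi\|_{C^{1/2}}\leq1$. Then $|\Pi_{1/2}\xi|\leq N\pi_1$ and $|(\Pi_{r_j}-\Pi_{3r_j})\xi|\leq Nr_j^{1/2}\pi_1$. Hence \eqref{LP} and \eqref{flat} give
\begin{equation}\label{pair}
\Big|\int\xi\cdot F\,dx\Big|\leq N(\mu+z).
\end{equation}

Let $\bar a$ be the average of $a$ over $B_4$, and put $\bar\cL=(1/2)\bar a^{ij}D_{ij}$ and $h=|a-\bar a|I_{B_4}$. A chain of unit balls gives $\|h\|_{L_1}\leq Na^\#_1$, so that $\|h\|_{L_{2d}}\leq N\eta$. For small $\eta$, Lemma \ref{lem:pde} provides $v\in\cW$ with
$$
\Lambda v-\cL_0v-c\cdot Dv=h,\qquad\|v\|_{C^{3/2}(B_8)}\leq N\|v\|_{W^2_{2d}(B_8)}\leq N\eta .
$$
Multiply $v$ by a cutoff function that equals one on $B_4$ and is supported in $B_8$, and insert the product in \eqref{adj}. By \eqref{pair} we get
\begin{equation}\label{osc}
\int hg\,dx\leq N\eta(m+z).
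\end{equation}

Now put $G=\Pi_{\rho/2}g$, $V=F_{J+1}$, $W=|V|$, and $\bar W=\int\pi_1W\,dx$. We have $\int\pi_1G\,dx\leq Nn$. From \eqref{flat} and the identity $|V-We|^2=2W(W-e\cdot V)$,
\begin{equation}\label{dir}
\bar W\leq N\mu+N_Jz,\qquad\int_{B_3}|V-We|\,dx\leq N_J(\bar Wz)^{1/2}.
\end{equation}
For $u\in C_0^\infty(B_3)$ insert $U=\Pi_{\rho/2}u$ in \eqref{adj}. Everywhere we have $|U|+|DU|\leq N\|u\|_{C^1}\pi_1$ and $|D^2U|\leq N\|u\|_{C^2}$. Outside $B_4$ we have $|D^2U|\leq N\pi_1\sup|u|$. Together with \eqref{osc}, this yields
\begin{equation}\label{froz}
\begin{split}
\int(G\bar\cL u+V\cdot Du)\,dx&=\int g(\bar\cL U-\cL_0U-c\cdot DU)\,dx+\int U\,d\nu\\
&\leq Nn\sup|u|+N\|u\|_{C^2}(\eta m+z).
\end{split}
\end{equation}

\emph{Step 2: the test function.} Put
$$
\langle x\rangle=(\bar a^{-1}x\cdot x+\rho^2)^{1/2},\qquad\psi(x)=\langle x\rangle^{1-\gamma},\qquad\phi(x)=(\bar a^{-1}e\cdot x)\langle x\rangle^{-\gamma}.
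$$
Direct differentiation gives $|D^2\phi|\leq N\langle x\rangle^{-1-\gamma}$ and
\begin{equation}\label{ker}
2\bar\cL\psi\geq(1-\gamma)(d-1-\gamma)\langle x\rangle^{-1-\gamma},\qquad e\cdot D\phi\geq(1-\gamma)\delta\langle x\rangle^{-\gamma}.
\end{equation}
Hence, for a suitable $N_1=N_1(d,\delta,\gamma)$, the function $K=\phi+N_1\psi$ satisfies $\bar\cL K\geq2\langle x\rangle^{-1-\gamma}$. Also $|DK|\leq N\langle x\rangle^{-\gamma}$, and $|K|\leq N$ on $B_6$.

Take $\zeta\in C_0^\infty(B_3)$ with $0\leq\zeta\leq1$ and $\zeta=1$ on $B_2$, and let $\chi=\zeta^2$. For $y\in B_3$ put $u(x)=\chi(x)K(x-y)$. Then $|u|\leq N$, $\|u\|_{C^2}\leq N_J$, and in $B_3$
$$
\bar\cL u\geq2\zeta^2\langle x-y\rangle^{-1-\gamma}-N\zeta\langle x-y\rangle^{-\gamma}-N\geq\chi\langle x-y\rangle^{-1-\gamma}-N .
$$
Use this $u$ in \eqref{froz} and choose $\eta$ so that $N\|u\|_{C^2}\eta\leq1$. Replace $V$ with $We$, estimating the error by \eqref{dir} and $N_J(\bar Wz)^{1/2}\leq\bar W+N_Jz$. We obtain, for all $y\in B_3$,
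\begin{equation}\label{key}
\int\chi(x)\Big[G(x)\langle x-y\rangle^{-1-\gamma}+W(x)\,e\cdot DK(x-y)\Big]dx\leq Nm+N_Jz .
\end{equation}

\emph{Step 3: conclusion.} In $B_1$ we have
\begin{equation}\label{loc}
\mu_J\leq\Pi_{\rho/2}(\chi W)+N\rho\bar W,\qquad n_J\leq\rho^{-1}\Pi_{\rho/2}(\chi G)+Nn .
\end{equation}
For $t=\rho$ and $t=\rho/2$ we also have
\begin{equation}\label{dom}
\pi_t(x)\leq N\rho^{\gamma-d}\langle x\rangle^{-\gamma},\qquad\rho^{-1}\pi_t(x)\leq N\rho^{\gamma-d}\langle x\rangle^{-1-\gamma}.
\end{equation}
The term with $W$ in \eqref{key} is at least $-N_J\bar W$. So \eqref{s1} follows from \eqref{dir} and \eqref{key}--\eqref{dom}.

To prove \eqref{s2}, multiply \eqref{key} by $\chi(y)W(y)$ and integrate in $y$. Since $D\psi$ is odd, its contribution vanishes. By the second inequality in \eqref{ker},
$$
\iint(\chi W)(y)\Big[\frac{(\chi G)(x)}{\langle x-y\rangle^{1+\gamma}}+\frac{(\chi W)(x)}{\langle x-y\rangle^{\gamma}}\Big]dxdy\leq\bar W(Nm+N_Jz).
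$$
On the other hand, by \eqref{loc} and the semigroup property,
$$
\int_{B_1}\mu_Jm_J\,dx\leq\iint\pi_\rho(x-y)(\chi W)(y)\,(\chi W+\rho^{-1}\chi G)(x)\,dxdy+N\bar W(\bar W+n).
$$
These two estimates, \eqref{dom}, and \eqref{dir} give \eqref{s2}. \qed

\medskip
{\bf Proof of Theorem \ref{thm:alex}}. We may assume that $f$ is bounded and $\|f\|_{q,1}=1$. Since $q>d-1$, we can fix $s,\gamma,\epsilon\in(0,1)$ such that
\begin{equation}\label{expo}
s<\gamma,\qquad d-s<q-\epsilon(q-1).
\end{equation}

\emph{Step 1: reduction to an estimate of the flux.} Let $u\in\cW$ solve $\Lambda u-\cL_0u-c\cdot Du=f$. Define the positive functions
$$
\theta_k=r_k\big(\Pi_{r_k}(Hu)^q\big)^{1/q},\qquad\Theta_k=\sum_{i=0}^k2^{\epsilon(i-k)}\theta_i .
$$
By \eqref{harn}, each of them varies at most by a factor $N$ on any ball of radius $r_k$. By Lemma \ref{lem:pde} and the Sobolev embedding (note that $q>d/2$),
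$$
\theta_k\leq N,\qquad|u|\leq N\theta_0\leq N(\Pi_1f^q)^{1/q}.
$$
Since $u\in\cW$, we also have $\theta_k\leq Cr_k^{1/2}$, so the sums below are finite.

Let $\xi_j$ be the average of $Du$ over $B_{r_j}(x)$. By Poincar\'e's inequality, for $0\leq i\leq j$
$$
\dashint_{B_{r_i}(x)}|Du-\xi_j|\,dy\leq N\sum_{l=i}^j\theta_l(x),\qquad|\xi_j|\leq N\sum_{l=0}^j\theta_l(x).
$$
Splitting $\bR^d$ into dyadic annuli in $B_1(x)$ and the exterior of $B_1(x)$, we find that
$$
|(\Pi_{r_j}-\Pi_{3r_j})Du|(x)\leq N\Pi_{r_j}|Du-\xi_j|(x)\leq N\sum_{l=0}^j2^{l-j}\theta_l(x)\leq N\Theta_j(x).
$$
Also $|\Pi_{1/2}Du|\leq N\theta_1$. By \eqref{adj},
$$
\int fg\,dx=\Lambda\int ug\,dx+\int F\cdot Du\,dx-\int u\,d\nu .
$$
So \eqref{LP} gives
$$
\int fg\,dx\leq NM+N\int\theta_0g\,dx+NS,\qquad S:=\sum_{k\geq0}\int\Theta_k\mu_k\,dx .
$$
It remains to prove that
\begin{equation}\label{goal}
S\leq NM+N\int\theta_0g\,dx .
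\end{equation}

\emph{Step 2: changing the weights.} For $k\geq i$ we have $\theta_i\leq N\Pi_{r_i-r_k}\theta_i$. Hence
$$
\int\theta_i\mu_k\,dx\leq N\int\theta_i(\mu_i+z_{i,k})\,dx\leq N\int(\theta_i\mu_i+z_{i,k})\,dx .
$$
By \eqref{tel}, it follows that $S\leq NM+N\sum_k\int\theta_k\mu_k\,dx$. Put $v_k=\theta_k^q\Theta_k^{1-q}$. For any $\tau>0$ we have $\theta_k\leq\tau\Theta_k+\tau^{1-q}v_k$. Taking $\tau$ small, we get
\begin{equation}\label{Sv}
S\leq NM+N\sum_{k\geq0}\int v_k\mu_k\,dx .
\end{equation}

Define
$$
\omega_k=\sum_{j\geq k}2^{(j-k)(d-s)}\Pi_{r_k}v_j .
$$
We claim that for $j\geq k$
\begin{equation}\label{om}
v_k\leq N\omega_k,\qquad\omega_k\leq N\theta_k\leq N,\qquad\dashint_{B_{r_k}(x)}\omega_j\,dy\leq N2^{(k-j)(d-s)}\omega_k(x).
\end{equation}
The first inequality holds because $v_k\leq N\Pi_{r_k}v_k$. The last one holds because $\Pi_{r_k}\Pi_{r_j}h\leq N\Pi_{r_k}h$ for $h\geq0$. To prove the middle one, use
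$$
\Theta_j\geq2^{\epsilon(k-j)}\theta_k,\qquad\Pi_{r_k}\theta_j^q\leq N2^{(k-j)q}\theta_k^q .
$$
These give
$$
\dashint_{B_{r_k}(x)}v_j\,dy\leq N2^{(k-j)(q-\epsilon(q-1))}\theta_k(x).
$$
Apply $\Pi_{r_k}$ to both sides. The resulting left side dominates $N^{-1}\Pi_{r_k}v_j$, while $\Pi_{r_k}\theta_k\leq N\theta_k$ by Jensen's inequality. Summation in $j$, which converges by \eqref{expo}, proves the claim.

\emph{Step 3: iteration over scales.} Put
$$
X_k=\int(\omega_k\mu_km_k)^{1/2}dx,\qquad Y_k=\int\omega_kn_k\,dx,\qquad Z_k=\int z_k\,dx .
$$
Since $\omega_k\leq N$, we have
$$
\int\omega_k\mu_k\,dx\leq NX_k,\qquad\int\omega_km_k\,dx\leq NX_k+Y_k .
$$
Write each of $X_{k+J}$ and $Y_{k+J}$ as the integral in $x$ of an average over $B_{r_k}(x)$. Apply Lemma \ref{lem:step} and \eqref{om}, and in the case of $X_{k+J}$ also the Cauchy--Schwarz inequality. We obtain
\begin{align*}
X_{k+J}&\leq N\rho^{(\gamma-s)/2}X_k+N_J\big((X_k+Y_k)Z_k\big)^{1/2}+N_JZ_k,\\
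Y_{k+J}&\leq N\rho^{\gamma-s}Y_k+N_J(X_k+Z_k).
\end{align*}
Fix $J$ so that the first coefficient in each line is at most $1/8$. This fixes $\eta$ and $\check a$, and from now on $N_J$ is a constant of type $N$. With $\kappa=1/(8N_J)$, Young's inequality gives
$$
X_{k+J}+\kappa Y_{k+J}\leq(1/2)(X_k+\kappa Y_k)+NZ_k .
$$
For $k<J$ we have $X_k\leq NM+Y_k$ and $Y_k\leq N\int\theta_kn_k\,dx\leq N\int\theta_0g\,dx$. Summing in $k$ and using \eqref{tel}, we find that
$$
\sum_kX_k\leq NM+N\int\theta_0g\,dx .
$$
Together with \eqref{Sv} and \eqref{om}, this proves \eqref{goal}. \qed

\section{Unconditional weak uniqueness}

{\bf Proof of Theorem \ref{thm:main}}. Write $p=p_b\in(d-1,d]$ and put
$$
q=(d-1+p)/2,\qquad\alpha=p/q-1\in(0,1),\qquad\beta=1+\alpha/4<2\wedge p .
$$
By Theorem \ref{thm:cond}, it suffices to show that every solution satisfies \eqref{path}.

Take any solution and $l>0$. Let $\tau$ be the first time at which
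$$
t+|x_t-x|+\int_0^t|b(x_s)|\,ds\geq l .
$$
By (A) there is a compactly supported $g\in L_{d/(d-1)}$, $g\geq0$, such that
$$
E\int_0^\tau f(x_t)\,dt=\int fg\,dy
$$
for all $f\geq0$. In particular, $\int|b|g\,dy\leq l$. Let $\nu$ be the law of $x_\tau$ minus the unit mass at $x$. Take $\eta$ from Theorem \ref{thm:alex}. By It\^o's formula, for any $R\in(0,1]$ relation \eqref{adj} holds with
$$
c=bI_{|b|\leq\eta/R},\qquad F=gbI_{|b|>\eta/R}.
$$

For $r\in(0,1]$ put
$$
h_r=r^\alpha(\Pi_r|b|^p)^{1/q},\qquad f_r=h_r+|b|I_{|b|>\eta/r},\qquad\Phi(r)=\int f_rg\,dy .
$$
Since $h_r$ is bounded, $\Phi(r)<\infty$. Also $\|F\|_{L_1}\leq\Phi(R)$ and $\|\nu\|\leq2$. For $B\in\bB_t$ with $t\leq1$,
$$
t^q\dashint_Bh_r^q\,dy\leq Nt^qr^{p-q}\hat b^p(t\vee r)^{-p}\leq N\hat b^p ,
$$
so that $\|f_r\|_{q,1}\leq N\hat b$. Furthermore, $f_r^q\leq Nr^{p-q}(\Pi_r|b|^p+|b|^p)$. Hence for $r\leq R$
$$
(\Pi_Rf_r^q)^{1/q}\leq N(r/R)^\alpha h_R .
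$$
Theorem \ref{thm:alex} with $f=f_r$ now gives
$$
\Phi(r)\leq N\hat b\,(\Phi(R)+R)+N(r/R)^\alpha\Phi(R),\qquad0<r\leq R\leq1 .
$$
Choose $\varrho\in(0,1)$ with $N\varrho^\alpha\leq\varrho^{\alpha/2}/2$, and then $\check b$ with $N\check b\leq\varrho^{\alpha/2}/2$. Both depend only on $d,\delta,p$. We get
$$
\Phi(\varrho^{k+1})\leq\varrho^{\alpha/2}\big(\Phi(\varrho^k)+\varrho^k\big),
$$
whence $\Phi(\varrho^k)\leq C\varrho^{k\alpha/2}$. Therefore $\int_{|b|>n}|b|g\,dy\leq Cn^{-\alpha/2}$ for $n\geq1$, and
$$
E\int_0^\tau|b(x_t)|^\beta\,dt=\int|b|^\beta g\,dy<\infty .
$$
Since $\tau\to\infty$ as $l\to\infty$, this proves \eqref{path}. \qed

\section{Nonuniqueness for $p_b<d-1$}

Here $d\geq3$, $p=p_b\in(1,d-1)$, and $a=(\delta^{ij})$. We construct a stationary density supported in $\bar B_1$. Put
$$
[b]_R=\sup_{B\in\bB_R}R\Big(\dashint_B|b|^p\,dx\Big)^{1/p},
$$
$$
T(g,b)=\sup\Big\{\int g\big(\tfrac12\Delta u+b\cdot Du\big)dx:\ u\in C^\infty,\ |Du|\leq1\Big\}.
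$$
Fix a nonnegative $\phi\in C_0^\infty(\bR^{d-1})$ with unit integral, supported in the open unit ball. Fix also a finite $A\geq4$ with $\int_{\phi>0}|D\phi|^2/\phi\,dx'\leq A$; this is possible if $\phi$ is the square of a smooth function.

\begin{lemma}\label{lem:tube}
Let $g\geq0$ and $b$ be smooth and vanish outside $B_1$. Let $T(g,b)<t$, $\eta\in(0,1]$, and $\epsilon,s>0$. Then there are $s'\in(0,s)$, a nonnegative $g'\in C_0^\infty(B_1)$, and a vector field $b'\in C_0^\infty(B_1)$ such that

(a) $T(g+g',b+b')<(1-\eta^2/A)t$;

(b) $\|b'g'\|_{L_1}\leq2\eta^2t/A$ and $\|g'\|_{L_1}+\|b'\|_{L_p}+\|b'g\|_{L_1}+\|bg'\|_{L_1}\leq\epsilon$;

(c) $[b']_R\leq N_0\eta$ for all $R>0$, where $N_0=N_0(d,p)$, and $[b']_R\leq\epsilon$ for $R\geq s'$.
\end{lemma}

Proof. Take $t'$ with $T(g,b)<t'<t$. The function $\frac12\Delta g-\operatorname{div}(bg)$ has zero integral and vanishes outside $B_1$. By the Kantorovich--Rubinstein theorem, $T(g,b)$ is the cost of transporting its positive part to its negative part. Approximate both parts by finite atomic measures in $B_1$ and take an optimal plan. We get finitely many segments $[y_i,z_i]\subset B_1$, of lengths $L_i$, and masses $m_i>0$, such that $\sum_im_iL_i<t'$ and, whenever $|Du|\leq1$,
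\begin{equation}\label{seg}
\Big|\int g\big(\tfrac12\Delta u+b\cdot Du\big)dx+\sum_im_i\big(u(z_i)-u(y_i)\big)\Big|\leq\frac{t-t'}4 .
\end{equation}
Since $d\geq3$, we may assume, after moving the endpoints slightly, that the segments are nondegenerate and pairwise disjoint. Fix $s'\in(0,s)$ smaller than a third of their mutual distances.

Consider one segment and drop the index $i$. Choose coordinates $x=(x^1,x')$ in which $y=0$ and $z=Le$, where $e$ is the first basis vector. For small $r>0$ let $\phi_r(x')=r^{1-d}\phi(x'/r)$. Take $\chi\in C_0^\infty(0,L)$ equal to one on $[r,L-r]$ and monotone on the two remaining intervals. With $\kappa=2\eta/A$ put
$$
g'=\kappa rm\,\chi(x^1)\phi_r(x'),\qquad b'=(\eta/r)\zeta e .
$$
Here $\zeta$ is smooth, $0\leq\zeta\leq1$, $\zeta=1$ on the support of $g'$, and $\zeta$ is supported in the tube $\{0<x^1<L,\ |x'|<r\}$. Then $b'g'=\kappa\eta m\chi\phi_re$, and
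$$
\int g'\big(\tfrac12\Delta u+b'\cdot Du\big)dx=\int m\chi\phi_rD_1u\,dx-\int F\cdot Du\,dx,
$$
where
$$
F=m\chi\big[(1-\kappa\eta)\phi_re+\tfrac12\kappa rD\phi_r\big]+\tfrac12\kappa rm\chi'\phi_re .
$$
Integration by parts in $x^1$ shows that the first integral on the right equals $m(u(z)-u(y))+O(r)$, uniformly in $u$ with $|Du|\leq1$.

The two vectors in the square brackets are orthogonal, and $1-\kappa\eta\geq1/2$. Since $(v^2+h^2)^{1/2}\leq v+h^2$ for $v\geq1/2$, we get
\begin{equation}\label{pyth}
\|F\|_{L_1}\leq mL\big(1-\kappa\eta+\kappa^2A/4\big)+\kappa rm=mL(1-\eta^2/A)+O(r).
\end{equation}

Now let $g'$ and $b'$ denote the sums of these functions over all segments. For small $r$ the tubes are disjoint and lie in $B_1$. We have $\|b'g'\|_{L_1}\leq\kappa\eta t$ and
$$
\|g'\|_{L_1}=O(r),\qquad\|b'\|_{L_1}=O(r^{d-2}),\qquad\|b'\|_{L_p}^p=O(r^{d-1-p}).
$$
Since $g$ and $b$ are bounded and $p<d-1$, this gives (b) for small $r$. By \eqref{seg} and \eqref{pyth},
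$$
T(g+g',b+b')\leq(1-\eta^2/A)t'+(t-t')/4+o(1)
$$
as $r\downarrow0$, which gives (a).

It remains to check (c). If $R\leq r$, then $[b']_R\leq\eta$. If $r\leq R\leq s'$ and $r$ is small, a ball of radius $R$ meets at most one tube, so that
$$
[b']_R\leq N\eta(r/R)^{(d-1)/p-1}\leq N\eta .
$$
If $R\geq s'$, then $[b']_R\leq N(s')^{1-d/p}\|b'\|_{L_p}$, which tends to zero with $r$. \qed

\medskip
{\bf Proof of Theorem \ref{thm:non}}. We may assume that $\varepsilon$ is as small as we like.

\emph{Step 1: the drift.} Take a smooth $g_0$, positive in $B_1$ and zero outside. Put $b_0=0$ and $s_0=1$, and take $t_1>T(g_0,0)$. For $k\geq1$ put
$$
\eta_k=\frac{\varepsilon}{2N_0\sqrt k},\qquad\epsilon_k=2^{-k-1}\varepsilon,\qquad t_{k+1}=(1-\eta_k^2/A)t_k .
$$
Then $t_k\to0$ and $\sum_k\eta_k^2t_k/A=t_1$.

At step $k$ apply Lemma \ref{lem:tube} to $\sum_{j<k}g_j$ and $\sum_{j<k}b_j$ with the parameters $t_k,\eta_k,\epsilon_k$. Choose $s\leq s_{k-1}/2$ so small that $s\sup|b_j|\leq\epsilon_j$ for $1\leq j<k$. Call the resulting objects $s_k,g_k,b_k$.

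By (b), the series $g=\sum g_k$ and $b=\sum b_k$ converge absolutely in $L_1$ and $L_p$, respectively. The products of their partial sums form a Cauchy sequence in $L_1$, whose limit is $bg$. By (a),
\begin{equation}\label{stat}
\int g\big(\tfrac12\Delta u+b\cdot Du\big)dx=0\qquad\text{for all }u\in C_0^\infty .
\end{equation}
Here $g>0$ in $B_1$, and $g$ and $b$ vanish outside $B_1$. We normalize $g$ to be a probability density.

By (c) and the choice of $s$, we have $[b_j]_R\leq\epsilon_j$ unless $s_{j+1}<R<s_j$. Consequently, if $s_{k+1}<R\leq s_k$, $k\geq1$, then
$$
[b]_R\leq N_0\eta_k+\sum_{j\geq1}\big(\epsilon_j\wedge R\sup|b_j|\big),
$$
and for $R>s_1$ the first term is absent. This is at most $\varepsilon$ and tends to zero as $R\downarrow0$. So $b$ has the stated size.

\emph{Step 2: trapped solutions.} We use the superposition principle \cite[Theorem 2.5]{Tr}: if $g$ is a probability density with $bg\in L_1$ and \eqref{stat} holds, then on every finite time interval the martingale problem for $\frac12\Delta+b\cdot D$ has a solution all of whose one-dimensional distributions have density $g$. By concatenation we get such a solution on $[0,\infty)$.

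This process never leaves $\bar B_1$, and $E\int_0^t|b(x_s)|\,ds=t\|bg\|_{L_1}<\infty$. The process $x_t-x_0-\int_0^tb(x_s)\,ds$ is a Wiener process independent of $x_0$. Conditioning on $x_0$ gives a Borel set $\Gamma\subset B_1$ of full measure and a measurable family $Q_y$, $y\in\Gamma$, of laws of solutions that start at $y$ and stay in $\bar B_1$. This proves (i).

\emph{Step 3: nonuniqueness.} Fix $\beta\in(1,2\wedge p)$. For small $\varepsilon$, Theorem \ref{thm:cond} applies with $\rho_a=\rho_b=1$. By \eqref{adm}, any solution satisfying \eqref{path} has
$$
E\int_0^1|b(x_t)|\,dt\leq N\varepsilon<1 .
$$
Under $Q_y$, It\^o's formula for $|x_t|^2$ gives $d\leq1+2E\int_0^1|b(x_t)|\,dt$, so this expectation is at least $1$. Hence, under each $Q_y$, condition \eqref{path} fails with positive probability.

Now take any $x\in\bR^d$, and let $x_t$ be the solution from Theorem \ref{thm:cond} starting at $x$. There is $t_0>0$ with $P(x_{t_0}\in\Gamma)>0$. Otherwise, by \eqref{adm}, the process would spend zero time in $B_1$. Then its drift would vanish and $x_t=x+w_t$, which does spend positive expected time in $B_1$.

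Define a new process that follows $x_t$ up to time $t_0$. After that it continues according to $Q_{x_{t_0}}$ if $x_{t_0}\in\Gamma$, and is left unchanged otherwise. It solves \eqref{sde} and violates \eqref{path} with positive probability. Its law is therefore different from that of $x_\cdot$, and (ii) is proved. \qed

\begin{thebibliography}{99}

\bibitem{Ad} D.R. Adams, \emph{A note on Riesz potentials}, Duke Math. J. 42 (1975), 765--778.

\bibitem{ASW} R. Ayoush, D. Stolyarov, and M. Wojciechowski, \emph{Sobolev martingales}, Rev. Mat. Iberoam. 37 (2021).

\bibitem{BCD} E. Bru\'e, M. Colombo, and C. De Lellis, \emph{Positive solutions of transport equations and classical nonuniqueness of characteristic curves}, Arch. Ration. Mech. Anal. 240 (2021).

\bibitem{DK} H. Dong and D. Kim, \emph{On $L_p$-estimates for elliptic and parabolic equations with $A_p$ weights}, Trans. Amer. Math. Soc. 370 (2018), 5081--5130.

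\bibitem{Ki23} D. Kinzebulatov, \emph{Parabolic equations and SDEs with time-inhomogeneous Morrey drift}, NoDEA Nonlinear Differential Equations Appl. 32 (2025), Paper No. 117.

\bibitem{Ki24} D. Kinzebulatov, \emph{Form-boundedness and SDEs with singular drift}, arXiv:2305.00146.

\bibitem{Kr77} N.V. Krylov, \emph{Controlled diffusion processes}, Springer, 1980.

\bibitem{Kr21} N.V. Krylov, \emph{On stochastic equations with drift in $L_d$}, Ann. Probab. 49 (2021).

\bibitem{Kr23} N.V. Krylov, \emph{Once again on weak solutions of time inhomogeneous It\^o's equations with VMO diffusion and Morrey drift}, Electron. J. Probab. (2024), arXiv:2304.04634.

\bibitem{Kr24} N.V. Krylov, \emph{Once again about weak uniqueness for SDE with singular coefficients}, arXiv:2410.19137.

\bibitem{Kr26} N.V. Krylov, \emph{Stochastic It\^o equations and parabolic second-order equations with singular drift}, arXiv:2605.03236.

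\bibitem{LR} H. L\"u and M. R\"ockner, \emph{Sharp non-uniqueness in law for stochastic differential equations on the whole space}, arXiv:2510.08248.

\bibitem{LZ} D. Luo and G. Zhao, \emph{Strong solvability and its failure for critical SDEs}, arXiv:2610.41128.

\bibitem{MS} S. Modena and L. Sz\'ekelyhidi Jr., \emph{Non-uniqueness for the transport equation with Sobolev vector fields}, Ann. PDE 4 (2018).

\bibitem{Pr} D. Preiss, \emph{Differentiability of Lipschitz functions on Banach spaces}, J. Funct. Anal. 91 (1990), 312--345.

\bibitem{RSS} B. Rai\c t\u a, D. Spector, and D. Stolyarov, \emph{A trace inequality for solenoidal charges}, Potential Anal. 59 (2023).

\bibitem{St} D. Stolyarov, \emph{Hardy--Littlewood--Sobolev inequality for $p=1$}, Sb. Math. 213 (2022).

\bibitem{SV} D.W. Stroock and S.R.S. Varadhan, \emph{Multidimensional diffusion processes}, Springer, 1979.

\bibitem{Tr} D. Trevisan, \emph{Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients}, Electron. J. Probab. 21 (2016), Paper No. 22.

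\end{thebibliography}

\end{document}
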